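# Comparisons of Experiments in Repeated Moral Hazard Problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** I compare performance measures in long-term contracts between patient parties. I define the entropy order, which lies strictly between the zonotope and the conic span orders. Apart from boundary cases, one experiment dominates another in this order if and only if it yields a weakly lower cost in every repeated moral hazard problem once the discount factor exceeds a threshold. The threshold depends on the two experiments alone. The order is equivalent to (i) inclusion of affordable state-dependent utilities, (ii) dominance in one-period problems with logarithmic utility, (iii) a relative entropy inequality for signed priors, and (iv) a condition on posterior beliefs. The proof reproduces any incentive compatible wage process, exactly in distribution, under the dominant experiment. I also find the exact rate at which patience substitutes for information.

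## 1 Introduction

A firm that adopts a performance measure usually keeps it for many periods. It can then defer pay, and a good result today can offset a bad one tomorrow. The theory of comparing performance measures has mostly studied a single period. There, Xia (2025) and Chen (2026) show that one measure is cheaper than another in every moral hazard problem if and only if it dominates in the zonotope order. This answers, for the static model, Holmström's (1982) question of whether the Blackwell (1953) order is necessary in agency. The zonotope order is still demanding. With two states it is the Blackwell order.

This paper asks the same question for long-term contracts. When is one measure cheaper than another in every repeated problem with patient parties, whatever the agent's utility, his technology, and the constraints on wages? I require exact cost dominance, beyond a single patience threshold that serves all problems.

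The main result is that logarithmic utility decides the comparison. Say that one experiment dominates another in the *entropy order* if it is cheaper in every one-period problem with a logarithmic agent. This condition is necessary for dominance in repeated problems at any discount factor. It is sufficient at all high discount factors once an arbitrarily small amount of noise is added to the dominated experiment. For almost every pair of experiments, the noise can be omitted.

Sufficiency follows from a stronger result. Take any incentive compatible contract under the dominated experiment. The principal can write an incentive compatible contract under the dominant one whose entire wage process has the same distribution. She generally cannot simulate the other experiment's signals, but she can simulate the wages they support.

The comparison also has a cardinal version. One experiment remains better when its discount rate is $r$ times as high if and only if its relative entropies are at least $r$ times as large, again up to arbitrarily small noise.

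**Table 1: Comparisons of Experiments**

| Order | Set inclusion | Economic problems | Posterior beliefs |
|---|---|---|---|
| Conic span | $\{\mathcal Ev: v\ge0\}$ | All repeated problems, given a large enough advantage in patience | Convex hull inclusion |
| Entropy | $\{\mathcal Ev: \mathbb E_{\mu\mathcal E}[e^v]\le1\}$ | All repeated problems with patient parties | Expected $x\log x$ of linear functions |
| Zonotope | $\{\mathcal Ev: 0\le v\le1\}$ | All one-period problems | Linear convex order |

*Note: The entries on repeated problems are new and hold up to arbitrarily small noise. The other entries in the first and last rows are from Xia (2025).*

Section 2 sets up the model, Section 3 presents the results, and Section 4 concludes. Proofs are in Appendix A.

### 1.1 Related Literature

Static comparisons of information in agency begin with Holmström (1979), Gjesdal (1982), and Grossman and Hart (1983), and continue with Kim (1995), Jewitt (2007), Xia (2025), and Chen (2026). Whitmeyer and Zhao (2026) treat teams that share a bonus pool. I use Xia's stage game and his focus on state-dependent utilities. The dynamic model follows Rogerson (1985) and Spear and Srivastava (1987).

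For repeated games, Kandori (1992) shows that the Blackwell order is sufficient for a larger equilibrium payoff set. Kim and Obara (2025) show that weighted garbling, which is the conic span order, is sufficient for a larger limit payoff set. Abreu, Milgrom, and Pearce (1991) and Sugaya and Wolitzky (2023) study the trade-off between monitoring and discounting. Sugaya and Wolitzky (2025) find rates of convergence to efficiency as the parties become patient. Frick, Iijima, and Ishii (2023) show that relative entropy gives the rate of convergence in a fixed static problem with many signals. My comparison concerns exact costs and is uniform over problems. In this respect it is an agency counterpart to the large-sample theorem of Mu, Pomatto, Strack, and Tamuz (2021).

I borrow two ideas. Pomatto, Strack, and Tamuz (2020) show that independent noise can create stochastic dominance, and Mu, Pomatto, Strack, and Tamuz (2024) use truncated Gaussian noise to turn a ranking of exponential moments into stochastic dominance. Lemma 1 adapts the latter construction. Here the random variable being ranked is chosen after the noise is seen, one noise distribution serves all incentive schemes, and the noise is reused forever without entering wages. The second idea, that patient parties can wait out uninformative periods, appears in Kim and Obara (2025). I use it for Theorem 3.

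Finally, restricting my relative entropy inequality to ordinary priors gives the less noisy order of Körner and Marton (1977). That order is strictly weaker than the entropy order, even in combination with the conic span order.

## 2 Repeated Moral Hazard Problems

**Notation.** Distributions are row vectors and utilities are column vectors. I write $\mathbf 1$ for a column of ones, $\|z\|$ for the maximum norm, and $\mathbb E_p[\phi(z)]:=\sum_y p_y\phi(z(y))$. The convex order is denoted $\le_{\rm cx}$.

### 2.1 Principal-Agent Setup

There is a finite set $\Omega$ of $N$ states. In each period $t=0,1,\dots$, the principal (she) pays a wage $w_t$ and the agent (he) privately chooses an action $a_t$ from an arbitrary set $A$. A new state is then drawn from $\mu_{a_t}\in\Delta\Omega$. The agent consumes his wage, and his payoff is
$$(1-\delta)\sum_{t\ge0}\delta^t\,[u(w_t)-C(a_t)].$$
The cost $C:A\to\mathbb R_+$ is arbitrary. The utility $u$ is continuous, strictly increasing, and concave on an interval $J$ of permitted wages. Limited liability and an ex post budget are bounds on $J$. Both parties have the discount factor $\delta\in(0,1)$, and $\rho:=(1-\delta)/\delta$ is the discount rate.

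### 2.2 Information

A performance measure is a finite experiment $\mathcal E$, a row stochastic matrix with a row for each state and a column for each signal. Its signal is publicly observed in every period. Zero entries are allowed, and signals that occur in no state are ignored. The state distribution $\mu$ induces the signal distribution $\mu\mathcal E$ and a distribution of posteriors $\pi(\mathcal E;\mu)$.

A *noisy version* of an experiment $\mathcal F$ is an experiment
$$\mathcal F'=(1-\epsilon)\mathcal F+\epsilon\mathbf 1\gamma,$$
where $\epsilon\in(0,1)$ and $\gamma$ is a fully supported distribution over the signals of $\mathcal F$. With probability $\epsilon$, the signal is replaced by a draw from $\gamma$.

### 2.3 Contracting Problem

Both parties commit to a contract, which may use finite public lotteries. Call a public history of signals and lottery outcomes a *node*. A contract starts with a lottery over initial nodes. At each node $n$ it specifies an action $a(n)$, a wage with utility $v(n)$, and, for each signal $y$, a lottery $\lambda(\cdot\mid n,y)$ over successor nodes $n^+$. I assume that $C(a(n))$ is bounded and that $|v(n)|$ is bounded by a polynomial in the date. Both bounds may depend on the contract.

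Let $\bar\lambda(\cdot\mid n)$ be the distribution of the successor when the agent obeys. Let $W(n)$ be his continuation payoff from obeying, and $\bar W(n)$ the mean of $W(n^+)$ under $\bar\lambda(\cdot\mid n)$. Then
$$W(n)=(1-\delta)[v(n)-C(a(n))]+\delta\bar W(n).\tag{1}$$
Define
$$\zeta(n^+):=\frac{W(n^+)-\bar W(n)}{\rho},\qquad z_n(y):=\sum_{n^+}\lambda(n^+\mid n,y)\,\zeta(n^+).$$
I call $z_n$ the *scheme* at $n$. It has mean zero when the agent obeys.

Say that a state-dependent utility $\psi\in\mathbb R^N$ *implements* $a$ if $a$ maximizes $\mu_{a'}\psi-C(a')$ over $a'\in A$. The set of such $\psi$ is closed, convex, and invariant to adding constants. A contract is *incentive compatible* if obeying is optimal at every node. The bounds above justify the one-shot deviation principle, so this is equivalent to
$$\mathcal Ez_n\text{ implements }a(n)\text{ at every node }n.\tag{IC}$$

A problem $P$ consists of $A$, $(\mu_a)$, $C$, $u$, a target action $a_0$, and an outside option $\underline u$. Its cost $\kappa_\rho(\mathcal E;P)$ is the infimum of $(1-\delta)\mathbb E\sum_t\delta^tw_t$ over incentive compatible contracts that always prescribe $a_0$ and give the agent at least $\underline u$ ex ante. The cost is $+\infty$ if there is no such contract. Appendix C allows the action to depend on the history.

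### 2.4 Comparing Experiments

Let $\mathcal P$ be the class of all problems. Say that $\mathcal E$ *patiently dominates* $\mathcal F$ if there is $\bar\rho>0$ such that
$$\kappa_\rho(\mathcal E;P)\le\kappa_\rho(\mathcal F;P)\quad\text{for all }\rho\le\bar\rho\text{ and all }P\in\mathcal P.$$
The threshold is chosen before the problem. Since $\mathcal P$ puts no bound on effort costs or risk aversion, it contains problems that are far from the first best at every discount rate.

## 3 Comparisons of Experiments

By (IC), a scheme $z$ under $\mathcal F$ gives the same incentives as any scheme $z'$ under $\mathcal E$ with $\mathcal Ez'=\mathcal Fz$. These schemes differ in the risk they impose. The question is which features of that risk matter in a long relationship.

**Example 1.** There are two states. Let
$$\mathcal E=\begin{bmatrix}0.4&0.5&0.1\\0.1&0.5&0.4\end{bmatrix},\qquad \mathcal F_c=\frac12\begin{bmatrix}1+c&1-c\\1-c&1+c\end{bmatrix},\quad 0<c<1.$$
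The first measure is silent half of the time and is otherwise correct with probability 80%. The second always reports and has accuracy $(1+c)/2$. Xia (2025) considers accuracy 70% and shows that neither measure is cheaper in all one-period problems.

### 3.1 Cost under Patience

For an interior $\mu\in\Delta\Omega$, define
$$\mathcal L_\mu(\mathcal E):=\{\mathcal Ev:\ \mathbb E_{\mu\mathcal E}[e^v]\le1\}.$$
These are the state-dependent utilities that one unit of expected pay can give to an agent with $u=\log$. Say that $\mathcal E$ dominates $\mathcal F$ in the *entropy order*, written $\mathcal E\ge_{\rm Ent}\mathcal F$, if $\mathcal L_\mu(\mathcal E)\supseteq\mathcal L_\mu(\mathcal F)$ for every interior $\mu$.

The name comes from the support function of $\mathcal L_\mu$. A *signed prior* is a vector $\nu\in\mathbb R^N$ whose entries sum to one. Let $D(q\|p):=\sum_yq_y\log(q_y/p_y)$ be relative entropy, with the value $+\infty$ if $q$ has a negative entry. The support function of $\mathcal L_\mu(\mathcal E)$ at a signed prior $\nu$ is $D(\nu\mathcal E\|\mu\mathcal E)$.

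In terms of posteriors, the zonotope order compares every convex function of every linear function of beliefs. The entropy order uses only one convex function, $H(x):=x\log x$ for $x\ge0$ and $H(x):=+\infty$ for $x<0$.

**Theorem 1.** *For any experiments $\mathcal E$ and $\mathcal F$, the following are equivalent:*

1. *$\mathcal E\ge_{\rm Ent}\mathcal F$;*
2. *$\mathcal E$ patiently dominates every noisy version of $\mathcal F$;*
3. *$\mathcal E$ yields a weakly lower cost than $\mathcal F$ in every one-period problem with $u=\log$ on $(0,\infty)$ and a wage paid after the signal;*
4. *$D(\nu\mathcal E\|\mu\mathcal E)\ge D(\nu\mathcal F\|\mu\mathcal F)$ for every interior $\mu$ and every signed prior $\nu$;*
5. *$\mathbb E_{\pi\sim\pi(\mathcal E;\mu)}[H(\pi\beta)]\ge\mathbb E_{\pi\sim\pi(\mathcal F;\mu)}[H(\pi\beta)]$ for every interior $\mu$ and every $\beta\in\mathbb R^N$.*

*Moreover, these conditions hold whenever $\kappa_\rho(\mathcal E;P)\le\kappa_\rho(\mathcal F;P)$ for all $P\in\mathcal P$ at some $\rho>0$.*

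The noise in condition 2 matters only on a boundary.

**Corollary 1.** *Fix $\mathcal E$ and a signal set for $\mathcal F$. The set $\mathcal S:=\{\mathcal F:\mathcal E\ge_{\rm Ent}\mathcal F\}$ is compact and convex. The experiment $\mathcal E$ patiently dominates every $\mathcal F$ in the relative interior of $\mathcal S$, and no $\mathcal F$ outside $\mathcal S$. In particular, patient dominance and the entropy order agree for almost every $\mathcal F$.*

In Example 1, $\mathcal E$ dominates $\mathcal F_c$ in the zonotope order up to an accuracy of 65%, in the entropy order up to about 71.2%, and in the conic span order up to 80%. Appendix B gives the calculation. A sufficiently patient principal therefore weakly prefers $\mathcal E$ to the 70% measure in every problem.

### 3.2 Replicating Wages

The main step in Theorem 1 is that condition 1 implies condition 2. It follows from the next result.

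**Theorem 2.** *Suppose $\mathcal E\ge_{\rm Ent}\mathcal F$, and let $\mathcal F'$ be a noisy version of $\mathcal F$. There is $\bar\rho>0$ such that the following holds for all $\rho\le\bar\rho$ and all $P\in\mathcal P$. For every incentive compatible contract under $\mathcal F'$ that always prescribes $a_0$, there is such a contract under $\mathcal E$ with the same distribution of the wage sequence $(w_0,w_1,\dots)$.*

The principal runs a fictitious copy of the old contract and pays the wages it prescribes. She also keeps an account, whose balance is the difference between the agent's true and fictitious continuation payoffs. In each period, the actual signal moves the balance by enough to provide incentives. A fair lottery then converts the balance into the next fictitious node and a new balance. Because the lottery is fair in utility, it does not affect incentives.

The lottery must give the fictitious node its correct distribution and return the balance to its original distribution, independently of that node. The following lemma makes this possible.

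**Lemma 1.** *Suppose $\mathcal E\ge_{\rm Ent}\mathcal F$, let $\mathcal F'$ be a noisy version of $\mathcal F$, and let $K\ge1$. There are $\bar\delta<1$ and a finitely supported random variable $\xi$ with mean zero that have the following property. Take any $\mu\in\Delta\Omega$ and any $z$ with $\mu\mathcal F'z=0$ and $1\le\|z\|\le K$. There are vectors $z^x$, indexed by $x\in\operatorname{supp}\xi$, such that $\mathcal Ez^x=\mathcal F'z$ and, for all $\delta\in[\bar\delta,1)$,*
$$\xi+z^\xi(y)\ \le_{\rm cx}\ \delta\xi+z(y').\tag{2}$$
*Here $y\sim\mu\mathcal E$ and $y'\sim\mu\mathcal F'$ are independent of $\xi$. In addition, every number $x+z^x(y)$, even for a signal $y$ of probability zero, lies in the convex hull of the support of the right side.*

To see why, give the balance a truncated normal distribution with a large variance $L$. Near a balance $x$, its density is almost exponential with rate $\theta=x/L$. The effect of a scheme $z'$ on the distribution near $x$ then depends almost entirely on the single moment $\mathbb E[e^{\theta z'}]$. For each $\theta$, the entropy order supplies a scheme under $\mathcal E$ with the same incentives and a smaller such moment.

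The principal uses a different scheme at each balance. She limits the upside when the balance is high, limits the downside when it is low, and keeps the variance small in between. No single scheme needs to be less risky than $z$. The noise in $\mathcal F'$ leaves some slack, which covers the interest on the account when $\delta$ is close to one.

### 3.3 Information and Discounting

The size of the gap in condition 4 measures the value of an experiment in units of patience.

**Theorem 3.** *For any experiments $\mathcal E$ and $\mathcal F$ and any $r>0$, the following are equivalent:*

1. *$D(\nu\mathcal E\|\mu\mathcal E)\ge r\,D(\nu\mathcal F\|\mu\mathcal F)$ for every interior $\mu$ and every signed prior $\nu$;*
2. *for every noisy version $\mathcal F'$ of $\mathcal F$, there is $\bar\rho>0$ such that $\kappa_{r\rho}(\mathcal E;P)\le\kappa_\rho(\mathcal F';P)$ for all $\rho\le\bar\rho$ and all $P\in\mathcal P$.*

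*These conditions hold for some $r>0$ if and only if $\mathcal E$ dominates $\mathcal F$ in the conic span order.*

In Example 1 with accuracy 70%, the largest such $r$ is $9/8$. Among patient parties, $\mathcal E$ remains better in every problem if it comes with a discount rate that is higher by any fixed proportion below 12.5%.

### 3.4 Relations between the Orders

The conic span and zonotope orders are defined by the set inclusions in Table 1. Say that $\mathcal E$ is *less noisy* than $\mathcal F$ if the inequality in condition 4 of Theorem 1 holds for ordinary priors $\nu\in\Delta\Omega$.

**Proposition 1.** *The zonotope order implies the entropy order. The entropy order implies the conjunction of the conic span and the less noisy orders. Neither implication can be reversed, even with two states. If $\mathcal E$ has full column rank, then $\mathcal E\ge_{\rm Ent}\mathcal F$ if and only if $\mathcal F$ is a garbling of $\mathcal E$.*

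For patient parties, Blackwell's condition is thus unnecessary even with two states. It remains necessary when $\mathcal E$ has full column rank. In that case only one scheme generates a given state-dependent utility, so the principal cannot adapt the scheme to the balance.

## 4 Concluding Remarks

For patient parties, the comparison of experiments across all moral hazard problems reduces to a static comparison with one utility function. This bears on the cost of information. Xia (2025) suggests studying costs that increase whenever a measure lowers agency costs. By condition 4, mutual information and positive combinations of relative entropies between states retain this property in the repeated model.

The results have limits. I do not decide patient dominance on the relative boundary in Corollary 1. The patience threshold comes from a compactness argument, and I do not estimate it. The model also has one agent, public signals, and no hidden saving. With a shared bonus pool the balance would be a vector, and it is open whether the entropy order would still suffice.

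## Appendix A: Omitted Proofs

I use one standard fact about the convex order (Strassen 1965).

**Fact 1.** *For finitely supported random variables $S$ and $T$ with equal means, the following are equivalent: (i) $S\le_{\rm cx}T$; (ii) $\mathbb E(S-k)_+\le\mathbb E(T-k)_+$ for all $k\in\mathbb R$; (iii) $S$ and $T$ can be coupled so that $\mathbb E[T\mid S]=S$.*

### A.1 Static characterizations

**Proof that conditions 1, 4, and 5 of Theorem 1 are equivalent.** Fix an interior $\mu$ and let $p=\mu\mathcal E$. The set $\mathcal L_\mu(\mathcal E)$ is convex. It is also closed. The constraint $\mathbb E_p[e^v]\le1$ bounds each coordinate of $v$ from above, and convergence of $\mathcal Ev$ bounds the mean $pv$, hence each coordinate from below.

For $\nu\in\mathbb R^N$, put $q=\nu\mathcal E$ and $m=\nu\mathbf 1$. The support function of $\mathcal L_\mu(\mathcal E)$ is $h_{\mathcal E}(\nu)=\sup\{qv:\mathbb E_p[e^v]\le1\}$. It equals $+\infty$ if $q$ has a negative entry and $0$ if $q=0$. Otherwise, the Gibbs variational formula gives
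$$h_{\mathcal E}(\nu)=mD(q/m\,\|\,p)=\sum_yp_yH(q_y/p_y)-H(m).$$
Condition 1 is equivalent to $h_{\mathcal E}\ge h_{\mathcal F}$ for every interior $\mu$.

Set $\beta_\omega=\nu_\omega/\mu_\omega$. The posterior $\pi_y$ after signal $y$ satisfies $\pi_y\beta=q_y/p_y$. The left side of condition 5 is therefore $h_{\mathcal E}(\nu)+H(m)$ when $m\ge0$, and likewise for $\mathcal F$. When $m<0$, both sides and both support functions are infinite. This proves $1\Leftrightarrow5$.

Condition 4 is the inequality $h_{\mathcal E}\ge h_{\mathcal F}$ for $m=1$, and hence for $m>0$. If $m\le0$, then $h_{\mathcal E}(\nu)=+\infty$ unless $\nu\mathcal E=0$. In that case, condition 4 at the signed prior $\mu+\nu$ forces $\nu\mathcal F=0$. This proves $1\Leftrightarrow4$. ∎

Comparing the sets on which the support functions are finite shows that $\nu\mathcal E\ge0$ implies $\nu\mathcal F\ge0$. By Farkas' lemma,
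$$\mathcal E\ge_{\rm Ent}\mathcal F\quad\Longrightarrow\quad\mathcal F=\mathcal EG_0\text{ for some }G_0\ge0.\tag{3}$$

Define $\varphi_\theta(x):=(e^{\theta x}-1-\theta x)/\theta^2$ and $\varphi_0(x):=x^2/2$. This function is nonnegative, strictly convex in $x$, and jointly continuous.

**Lemma 2.** *If $\mathcal E\ge_{\rm Ent}\mathcal F$, then for all $\mu\in\Delta\Omega$, $\theta\in\mathbb R$, and $z$,*
$$\inf\{\mathbb E_{\mu\mathcal E}[\varphi_\theta(z')]:\ \mathcal Ez'=\mathcal Fz\}\le\mathbb E_{\mu\mathcal F}[\varphi_\theta(z)].$$

*Proof.* First let $\mu$ be interior and $\theta\ne0$. Put $\ell=\log\mathbb E_{\mu\mathcal F}[e^{\theta z}]$. There is $v$ with $\mathcal Ev=\mathcal F(\theta z-\ell\mathbf 1)$ and $\mathbb E_{\mu\mathcal E}[e^v]\le1$. The vector $z'=(v+\ell\mathbf 1)/\theta$ satisfies $\mathcal Ez'=\mathcal Fz$. It has the same mean as $z$ and a weakly smaller exponential moment, as required.

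For $|\theta|\le1$ we have $\varphi_\theta(x)\ge|x|-1$. The vectors $z'$ just found therefore stay bounded as $\theta\to0$, and a limit point works for $\theta=0$.

For general $\mu$, apply the result to $\mu'=(1-\alpha)\mu+\alpha\mu^\circ$, where $\mu^\circ$ is interior. Since $\varphi_\theta\ge0$, this gives $z'$ with $(1-\alpha)\mathbb E_{\mu\mathcal E}[\varphi_\theta(z')]\le\mathbb E_{\mu'\mathcal F}[\varphi_\theta(z)]$. Let $\alpha\to0$. ∎

### A.2 Proof of Lemma 1

Write $\mathcal F'=(1-\epsilon)\mathcal F+\epsilon\mathbf 1\gamma$ and let $f:=\epsilon\min_y\gamma_y$. By (3), $\mathcal F'=\mathcal EG$ with $G=(1-\epsilon)G_0+\epsilon\mathbf 1\gamma$. All entries of $G$ and of $\mathcal F'$ are at least $f$. Let $\mathcal D$ be the compact set of pairs $(\mu,z)$ in the lemma. For such a pair, every $z'$ with $\mathcal Ez'=\mathcal F'z$ has mean zero under $\mu\mathcal E$.

**Step 1: a better scheme for each $\theta$.** For every $(\mu,z)\in\mathcal D$ and $\theta\in\mathbb R$, there is $z'$ with
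$$\mathcal Ez'=\mathcal F'z,\qquad\mathbb E_{\mu\mathcal E}[\varphi_\theta(z')]<\mathbb E_{\mu\mathcal F'}[\varphi_\theta(z)].\tag{4}$$
To see this, let $\hat z=(1-\epsilon)z+\epsilon(\gamma z)\mathbf 1$, so that $\mathcal F\hat z=\mathcal F'z$. Since $z$ is not constant, strict convexity gives $\mathbb E_{\mu\mathcal F}[\varphi_\theta(\hat z)]<\mathbb E_{\mu\mathcal F'}[\varphi_\theta(z)]$. Apply Lemma 2 to $\hat z$.

For large $|\theta|$ there is an explicit choice. Let $\bar z$ and $\underline z$ be the largest and smallest entries of $z$, and define
$$z^+:=\bar z\mathbf 1-G(\bar z\mathbf 1-z),\qquad z^-:=\underline z\mathbf 1+G(z-\underline z\mathbf 1).$$
Then $\mathcal Ez^\pm=\mathcal F'z$. Because $\bar z-\underline z\ge1$,
$$z^+\le\bar z-f,\qquad z^-\ge\underline z+f.\tag{5}$$
Both vectors have mean zero, so $\underline z+f\le0\le\bar z-f$. Let $\theta_0:=f^{-1}\log(2/f)$. For $\theta\ge\theta_0$,
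$$\mathbb E_{\mu\mathcal E}[e^{\theta z^+}]\le e^{\theta(\bar z-f)}<fe^{\theta\bar z}\le\mathbb E_{\mu\mathcal F'}[e^{\theta z}].$$
Thus $z^+$ satisfies (4) for $\theta\ge\theta_0$. In the same way, $z^-$ satisfies it for $\theta\le-\theta_0$.

**Step 2: a continuous choice.** If $z'$ satisfies (4) at $(\mu,z,\theta)$, then $z'+G(\tilde z-z)$ satisfies it at all nearby $(\tilde\mu,\tilde z,\tilde\theta)$. Cover $\mathcal D\times[-\theta_0,\theta_0]$ by finitely many such neighborhoods, each contained in $\{|\theta|<\theta_0+1\}$. Add the sets $\{\theta>\theta_0\}$ and $\{\theta<-\theta_0\}$, with the choices $z^+$ and $z^-$.

The solutions of (4) form a convex set. A partition of unity therefore gives a continuous solution $Z(\mu,z,\theta)$ on $\mathcal D\times\mathbb R$ that equals $z^+$ for $\theta\ge\theta_0+1$ and $z^-$ for $\theta\le-\theta_0-1$. It is uniformly continuous, and $\|Z\|\le B$ for some $B\ge K$. I abbreviate it to $Z(\theta)$.

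**Step 3: a truncated normal balance.** Fix $\Theta\ge\theta_0+2$ with $f^3e^{(\Theta-1)f/2}>16$. For $L\ge\max\{2B,B^2\}$, put $R=\Theta L$ and let $X$ have density proportional to $e^{-x^2/2L}$ on $[-R,R]$. With $y$ and $y'$ independent of $X$, define
$$S:=X+Z(X/L)(y),\qquad T:=X+z(y'),\qquad I:=[-R+\underline z+f,\ R+\bar z-f].$$

For all $|x|\le R$ and all signals $y$,
$$x+Z(x/L)(y)\in I.\tag{6}$$
Indeed, if $x\ge R-B$, then $Z(x/L)=z^+$ and (5) gives the upper bound. If $x\le R-B$, the sum is at most $R$. The lower bound is symmetric.

I claim that, for $L$ large enough,
$$\mathbb E(T-k)_+>\mathbb E(S-k)_+\quad\text{for all }(\mu,z)\in\mathcal D\text{ and }k\in I.\tag{7}$$
For a random variable $V$ with mean zero and $|V|\le B$, let $\Gamma_V(\tau):=\mathbb E(V-\tau)_+-(-\tau)_+$. This function is nonnegative and vanishes outside $[-B,B]$. Taylor's formula with integral remainder gives
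$$\int e^{\theta\tau}\,\Gamma_V(\tau)\,d\tau=\mathbb E[\varphi_\theta(V)].\tag{8}$$
Regard $z$ and $Z(\cdot)$ as random variables under $\mu\mathcal F'$ and $\mu\mathcal E$, respectively. Condition on $X$, substitute $\tau=k-X$, and put $\theta=k/L$. The difference between the two sides of (7) is then a positive multiple of
$$\int_{|k-\tau|\le R}e^{\theta\tau-\tau^2/2L}\,\big[\Gamma_z(\tau)-\Gamma_{Z(\theta-\tau/L)}(\tau)\big]\,d\tau.\tag{9}$$

*Suppose $|k|\le R-B$.* The range of integration contains $[-B,B]$, and $|\theta|\le\Theta$. By (8) and the uniform continuity of $Z$, the difference between (9) and
$$\mathbb E_{\mu\mathcal F'}[\varphi_\theta(z)]-\mathbb E_{\mu\mathcal E}[\varphi_\theta(Z(\theta))]$$
tends to zero uniformly as $L\to\infty$. By (4), this expression has a positive minimum on the compact set $\mathcal D\times[-\Theta,\Theta]$. Hence (9) is positive for all large $L$.

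*Suppose $R-B\le k\le R+\bar z-f$.* Then $\theta\ge\Theta-1\ge1$, and $Z(\theta-\tau/L)=z^+$ whenever $|\tau|\le B$. By (8) and (5), the subtracted term in (9) is at most
$$\mathbb E[\varphi_\theta(z^+)]\le e^{\theta(\bar z-f)}.$$
The range of integration contains $[\bar z-f/2,\bar z]$. On this interval, $\Gamma_z(\tau)\ge f(\bar z-\tau)$ and $e^{-\tau^2/2L}\ge1/2$. The positive term in (9) is therefore at least
$$\frac{f^3}{16}\,e^{\theta(\bar z-f/2)}.$$
This exceeds $e^{\theta(\bar z-f)}$ by the choice of $\Theta$.

The remaining case, $-R+\underline z+f\le k\le-R+B$, follows by reversing all signs and using $z^-$, since $\Gamma_{-V}(\tau)=\Gamma_V(-\tau)$. This proves (7). Fix such an $L$.

**Step 4: rounding and discounting.** The triples $(\mu,z,k)$ in (7) form a compact set. By continuity, the gap in (7) is at least $3\eta$ for some $\eta\in(0,f/2]$.

Let $\xi$ be $X$ rounded toward zero on a symmetric finite grid. It has mean zero. Put $z^x:=Z(x/L)$. Take the grid fine enough that $|\xi-X|\le\eta/2$ and $|\xi+z^\xi(y)-S|\le\eta/2$, uniformly over $\mathcal D$. Choose $\bar\delta<1$ with $(1-\bar\delta)R\le\eta$. For $\delta\ge\bar\delta$, the right side of (2) is within $3\eta/2$ of $T$.

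The inequality in Fact 1(ii) therefore holds between the two sides of (2) for $k\in I$. For $k\notin I$, (6) shows that its left side equals $(-k)_+$, so it holds by Jensen's inequality. This proves (2).

Finally, $T$ has extreme values $-R+\underline z$ and $R+\bar z$, and $3\eta/2<f$. The convex hull of the support of $\delta\xi+z(y')$ thus contains $I$. The last claim follows from (6). ∎

### A.3 Proof of Theorem 2

Keep $f$ as in Section A.2. For an action $a$ prescribed by the given contract, let $s(a)$ be the least norm of a vector $z$ such that $\mu_a\mathcal F'z=0$ and $\mathcal F'z$ implements $a$. The minimum exists, and it is zero exactly when $a$ minimizes $C$.

If $s(a_0)=0$, the principal can ignore her signal and draw the nodes of the old contract from $\bar\lambda$. Assume then that $s(a_0)>0$. For use in Appendix C, I allow the action to vary across nodes, subject to
$$s\le s(a(n))\le\sigma s\quad\text{for all }n,\tag{10}$$
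where $s>0$ and $\sigma\ge1$. Theorem 2 is the case $\sigma=1$. Apply Lemma 1 with $K=\sigma/f$, and let $\delta\ge\bar\delta$. This threshold depends only on $\mathcal E$, $\mathcal F'$, and $\sigma$.

**Step 1: bounding the scheme.** At each node $n$ there is a mean-zero vector $z$ such that
$$1\le\|z\|\le K,\qquad s\mathcal F'z\text{ implements }a(n),\qquad sz\le_{\rm cx}z_n.\tag{11}$$
If $\|z_n\|\le Ks$, take $z=z_n/s$. Otherwise, let $sz$ attain $s(a(n))$, so that $\|sz\|\le f\|z_n\|$. Since $z_n$ has mean zero and each signal has probability at least $f$,
$$\mathbb E(z_n)_+=\mathbb E(-z_n)_+\ge f\|z_n\|.$$
For $k\ge0$ it follows that
$$\mathbb E(z_n-k)_+\ge(f\|z_n\|-k)_+\ge\mathbb E(sz-k)_+.$$
The same holds for $-z_n$ and $-sz$, which covers $k\le0$. Fact 1 gives (11).

**Step 2: the new contract.** Let $(z^x)$ be the vectors from Lemma 1 for $(\mu_{a(n)},z)$. By Jensen's inequality, $z_n\le_{\rm cx}\zeta(n^+)$ when $n^+\sim\bar\lambda(\cdot\mid n)$. Together with (2) and (11), this gives
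$$s\,[\xi+z^\xi(y)]\ \le_{\rm cx}\ \zeta(n^+)+\delta s\,\xi^+,$$
where $\xi^+$ is a copy of $\xi$ independent of $n^+$. By Fact 1, there are lotteries over $(n^+,x^+)$, one for each $(x,y)$, with two properties:

* **(a)** If $x$ is distributed as $\xi$ and $y\sim\mu_{a(n)}\mathcal E$ independently, then $n^+\sim\bar\lambda(\cdot\mid n)$ and $x^+$ is an independent copy of $\xi$.
* **(b)** $\mathbb E[\zeta(n^+)+\delta sx^+\mid x,y]=s\,[x+z^x(y)]$.

For a signal of probability zero, the last claim of Lemma 1 provides a lottery that satisfies (b), and the choice does not affect (a).

The new contract draws $n_0$ as in the old contract and draws $x_0$ independently from the distribution of $\xi$. When the current pair is $(n,x)$, it prescribes $a(n)$ and pays the old wage at $n$. After signal $y$, it draws the next pair from the lottery above.

By (a) and induction, under obedience the path $(n_0,\dots,n_t)$ has its original distribution and $x_t$ is an independent copy of $\xi$. Actions and wages therefore have their original joint distribution. Wages lie in $J$ and satisfy the original growth bound.

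**Step 3: incentives.** Let $W'(n,x):=W(n)+(1-\delta)sx$. By (b) and the identity $1-\delta=\rho\delta$,
$$\mathbb E[W'(n^+,x^+)\mid n,x,y]=\bar W(n)+\rho s\,[x+z^x(y)].\tag{12}$$
Since $z^x$ has mean zero, (1) and (12) imply
$$W'(n,x)=(1-\delta)[v(n)-C(a(n))]+\delta\,\mathbb E[W'(n^+,x^+)\mid n,x].$$
The function $W'$ grows at most polynomially in the date. Iterating this equation shows that it is the agent's true continuation payoff. By (12), the scheme at $(n,x)$ is $sz^x$. Its state-dependent utility is $s\mathcal Ez^x=s\mathcal F'z$, which implements $a(n)$. Hence (IC) holds. ∎

### A.4 The rest of Theorem 1, and Corollary 1

**Lemma 3.** *Let $u=\log$ on $(0,\infty)$ and $\mu=\mu_{a_0}$. Then $\log\kappa_\rho(\mathcal E;P)=\underline u+C(a_0)+\Lambda_\rho(\mathcal E)$, where*
$$\Lambda_\rho(\mathcal E):=\inf\big\{\rho^{-1}\log\mathbb E_{\mu\mathcal E}[e^{\rho z}]:\ \mu\mathcal Ez=0,\ \mathcal Ez\text{ implements }a_0\big\}.$$

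*Proof.* If there is no such $z$, both sides are infinite. Otherwise take one, let $\ell=\rho^{-1}\log\mathbb E[e^{\rho z}]$, and pay utility
$$v_t=\underline u+C(a_0)+\ell+\rho\sum_{j<t}[z(y_j)-\ell].$$
The continuation payoff is $v_t-\ell-C(a_0)$. The scheme is thus $z$ at every node, and the agent obtains $\underline u$. The expected wage is $e^{v_0}$ at every date. This proves the upper bound.

For the lower bound, let $U(n)=W(n)+C(a_0)$ and $\bar U(n)=\bar W(n)+C(a_0)$. Let $\chi$ be the infimum of the continuation cost at $n$ divided by $e^{U(n)}$, over all nodes of all incentive compatible contracts that always prescribe $a_0$. Jensen's inequality and the contract above give $1\le\chi<\infty$. At any node, the continuation cost is at least
$$(1-\delta)e^{v(n)}+\delta\chi\,e^{\bar U(n)}\,\mathbb E[e^{\rho z_n}]\ \ge\ e^{U(n)}\,\chi^\delta\,e^{(1-\delta)\Lambda_\rho(\mathcal E)}.$$
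The first expression uses Jensen's inequality over the lottery. The second uses $\mathbb E[e^{\rho z_n}]\ge e^{\rho\Lambda_\rho(\mathcal E)}$ and the inequality between arithmetic and geometric means. Taking the infimum gives $\chi\ge e^{\Lambda_\rho(\mathcal E)}$. Jensen's inequality over the initial lottery and the participation constraint finish the proof. ∎

**Completing Theorem 1.** Fix any $\rho>0$. I show that condition 1 is equivalent to cost dominance at $\rho$ in all problems with logarithmic utility. One direction follows from Lemma 2 with $\theta=\rho$ and Lemma 3.

For the other, take an interior $\mu$ and a vector $v$ with $\mathbb E_{\mu\mathcal F}[e^v]\le1$. Write $v=m\mathbf 1+\rho z$ with $\mu\mathcal Fz=0$. Consider the problem with
$$A=\Delta\Omega,\qquad\mu_a=a,\qquad a_0=\mu,\qquad C(a)=a\mathcal Fz-\min_\omega(\mathcal Fz)_\omega.$$
Because $\mu$ is interior, $\psi$ implements $a_0$ exactly when $\psi-\mathcal Fz$ is constant. A mean-zero scheme $z'$ under $\mathcal E$ thus works exactly when $\mathcal Ez'=\mathcal Fz$. Cost dominance gives $\Lambda_\rho(\mathcal E)\le\Lambda_\rho(\mathcal F)\le-m/\rho$. Hence $\mathcal Fv-\eta\mathbf 1\in\mathcal L_\mu(\mathcal E)$ for every $\eta>0$. By closedness, $\mathcal Fv\in\mathcal L_\mu(\mathcal E)$.

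This proves the last sentence of the theorem. It also proves $1\Leftrightarrow3$: splitting utility into its mean and a mean-zero scheme shows that the one-period logarithmic cost is $\exp[\underline u+C(a_0)+\Lambda_1(\mathcal E)]$.

Theorem 2 gives $1\Rightarrow2$. Under condition 2, the last sentence of the theorem gives $\mathcal E\ge_{\rm Ent}\mathcal F'$ for every noisy version $\mathcal F'$. Letting $\epsilon\to0$ and using the lower semicontinuity of $D$ gives condition 4. ∎

**Proof of Corollary 1.** By condition 4, convexity and compactness follow from the joint convexity and lower semicontinuity of $D$. The set $\mathcal S$ contains the uninformative experiment $\mathbf 1\gamma$. If $\mathcal F$ is in its relative interior, the segment from $\mathbf 1\gamma$ to $\mathcal F$ can be extended within $\mathcal S$. Then $\mathcal F$ is a noisy version of a member of $\mathcal S$, so it is patiently dominated. The last sentence of Theorem 1 covers $\mathcal F\notin\mathcal S$. The relative boundary of a convex set has measure zero. ∎

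### A.5 Proof of Theorem 3

For $p\in(0,1)$, let $\mathcal E^{(p)}:=[\,p\mathcal E\ \ (1-p)\mathbf 1\,]$. This experiment runs $\mathcal E$ with probability $p$ and is otherwise silent.

**Lemma 4.** *$\kappa_{p\rho}(\mathcal E^{(p)};P)=\kappa_\rho(\mathcal E;P)$ for all $\rho$ and $P$.*

*Proof.* Let $\tilde\delta=1/(1+p\rho)$. The discounted weight of the dates preceded by exactly $k$ nonsilent signals is
$$(1-\tilde\delta)\sum_{t\ge k}\tilde\delta^t\binom tkp^k(1-p)^{t-k}=(1-\delta)\delta^k.\tag{13}$$

Given a contract under $\mathcal E$, run it under $\mathcal E^{(p)}$ and stay at the current node after each silent signal. By (13), costs and continuation payoffs are unchanged. The new state-dependent utility is $(p\rho)^{-1}p\,\mathcal E(\rho z_n)=\mathcal Ez_n$ up to a constant, so (IC) holds. This proves one inequality.

Conversely, take an incentive compatible contract under $\mathcal E^{(p)}$. For a sequence $\mathbf y$ of $k$ signals of $\mathcal E$, let $\mathcal N(\mathbf y)$ be the set of nodes whose nonsilent signals are exactly $\mathbf y$. Give such a node $n$ at date $t$ a weight $m(n)$, equal to $(1-\tilde\delta)\tilde\delta^tp^k(1-p)^{t-k}$ times the product of the lottery probabilities leading to $n$. By (13), these weights sum to $(1-\delta)\delta^k$.

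Under $\mathcal E$, pay after $\mathbf y$ the weighted average of the utilities $v(n)$ over $\mathcal N(\mathbf y)$. This average grows at most polynomially in $k$, because $t-k$ has a negative binomial distribution under the normalized weights. The agent's ex ante payoff is unchanged. The cost is weakly lower because $u^{-1}$ is convex.

Each node whose nonsilent signals begin with $(\mathbf y,y)$ is reached from a unique last node in $\mathcal N(\mathbf y)$, followed by the signal $y$. Summing discounted flow payoffs over these nodes shows that the new continuation payoff satisfies
$$\delta^{k+1}W'(\mathbf y,y)=\frac{\tilde\delta p}{1-\tilde\delta}\sum_{n\in\mathcal N(\mathbf y)}m(n)\,g_n(y),\qquad g_n(y):=\sum_{n^+}\lambda(n^+\mid n,y)W(n^+).$$
Since $\tilde\delta p/(1-\tilde\delta)=\delta/(1-\delta)$, the vector $W'(\mathbf y,\cdot)$ is the weighted average of the $g_n$. Incentive compatibility of the original contract says that each $\mathcal Eg_n/\rho$ implements $a_0$. So does their average, which gives (IC). ∎

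To prove the theorem, choose $p,q\in(0,1)$ with $q=rp$. Passing from $\mathcal E$ to $\mathcal E^{(p)}$ multiplies relative entropies by $p$. Condition 1 is therefore equivalent to $\mathcal E^{(p)}\ge_{\rm Ent}\mathcal F^{(q)}$. By Lemma 4, the inequality in condition 2 is
$$\kappa_{q\rho}(\mathcal E^{(p)};P)\le\kappa_{q\rho}((\mathcal F')^{(q)};P).$$
The experiment $(\mathcal F')^{(q)}$ is a noisy version of $\mathcal F^{(q)}$, with noise distribution $(q\gamma,1-q)$. Thus Theorem 1 gives $1\Rightarrow2$. Conversely, condition 2 and the last sentence of Theorem 1 give $\mathcal E^{(p)}\ge_{\rm Ent}(\mathcal F')^{(q)}$. Letting $\epsilon\to0$ gives condition 1.

Adding silence does not change the conic span, so condition 1 implies conic span dominance by (3). Conversely, let $\mathcal F=\mathcal EG_0$ with $G_0\ge0$. For small $q$, the matrix $[\,qG_0\ \ \mathbf 1-qG_0\mathbf 1\,]$ is row stochastic and garbles $\mathcal E$ into $\mathcal F^{(q)}$. Jensen's inequality gives $\mathcal E\ge_{\rm Ent}\mathcal F^{(q)}$, which is condition 1 with $r=q$. ∎

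### A.6 Proof of Proposition 1

Zonotope dominance is equivalent to the inequality in condition 5 of Theorem 1 with $H$ replaced by every finite convex function (Xia 2025, Theorem 3; Chen 2026, Proposition 3). The function $H$ is an increasing limit of such functions, so the zonotope order implies the entropy order. The second implication follows from (3) and condition 4. Appendix B shows that neither can be reversed.

If $\mathcal E$ has full column rank, then (3) gives $\mathcal E(G_0\mathbf 1-\mathbf 1)=0$, so $G_0$ is a garbling, as in Xia (2025). The converse is Jensen's inequality. ∎

## Appendix B: Relations between the Orders: Examples

Let there be two states. Consider an experiment that draws a strength $b\in[0,1)$ independently of the state, reveals it, and names the true state with probability $(1+b)/2$. Write $\nu=\frac12(1-\alpha,1+\alpha)$ and $\mu=\frac12(1-\alpha_0,1+\alpha_0)$. The relative entropy is finite exactly when $|\alpha|\le1/\max b$. As a function of $\alpha$, it vanishes with its derivative at $\alpha_0$, and its second derivative is
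$$\mathbb E\left[\frac{b^2}{1-b^2\alpha^2}\right].\tag{14}$$

In Example 1, $\mathcal E$ has strength $0.6$ or $0$ with equal probabilities, and $\mathcal F_c$ has strength $c$. Conic span dominance holds exactly when $c\le0.6$. In that case, the ratio of the second derivatives is
$$\frac{0.18}{c^2}\cdot\frac{1-c^2\alpha^2}{1-0.36\alpha^2},$$
which is smallest at $\alpha=0$. Integrating twice shows that $r=0.18/c^2$ satisfies condition 1 of Theorem 3. Taking $\alpha_0=0$ and $\alpha\to0$ shows that no larger $r$ does. Entropy dominance therefore holds exactly when $c\le\sqrt{0.18}\approx0.424$.

Zonotope dominance holds exactly when $c\le0.3$. This is necessary because $0.3$ is the total variation distance between the rows of $\mathcal E$. It is sufficient because replacing silence by a coin toss turns $\mathcal E$ into $\mathcal F_{0.3}$.

**Example 2.** Let $\mathcal E$ have strength $0.1$ with probability $0.98$ and strength $0.2$ otherwise. Let $\mathcal F$ have strength $0.2$ with probability $0.22$ and strength $0$ otherwise. The two experiments have the same conic span. For $|\alpha|\le1$, expression (14) is at least $0.01$ for $\mathcal E$ and at most $0.0088/0.96<0.01$ for $\mathcal F$. Hence $\mathcal E$ is less noisy than $\mathcal F$. At $\alpha_0=0$ and $\alpha=5$, however, the relative entropy is about $0.142$ for $\mathcal E$ and $0.22\log2\approx0.152$ for $\mathcal F$. Entropy dominance fails.

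## Appendix C: Profit Maximization

A principal who maximizes profit may vary the action with the history. Let her flow payoff be $V(a_t)-w_t$ for an arbitrary function $V$. With finitely many actions, replication remains exact except in periods that require no incentives.

**Proposition 2.** *Suppose $\mathcal E\ge_{\rm Ent}\mathcal F$, and let $\mathcal F'$ be a noisy version of $\mathcal F$. Fix a finite set $A$, distributions $(\mu_a)$, and a cost $C$. There are $\bar\rho>0$ and $c_0>0$ such that the following holds for every $\rho\le\bar\rho$, every $u$, and every incentive compatible contract under $\mathcal F'$.*

1. *If the contract never prescribes an action that minimizes $C$, some incentive compatible contract under $\mathcal E$ has the same joint distribution of all actions and wages.*
2. *In general, if $u(J)=\mathbb R$, the same holds except that utility is perturbed whenever the action minimizes $C$. The perturbation is at most $c_0\rho$ in absolute value and has mean zero given the current action and the original utility.*

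*In particular, if $u^{-1}$ has a Lipschitz derivative on $\mathbb R$, the supremum of profit under $\mathcal E$ is at least that under $\mathcal F'$ minus $O(\rho^2)$.*

*Proof.* Among actions that can be implemented under $\mathcal F'$, let $s$ and $\sigma s$ be the smallest and largest positive values of $s(a)$. If there are none, the principal ignores her signal and draws nodes from $\bar\lambda$. Otherwise, part 1 was proved in Section A.3 under (10).

For part 2, modify that construction at nodes with $s(a(n))=0$. Pay utility $v(n)+(1-\delta)sx$, keep $x^+=x$, and draw $n^+$ from $\bar\lambda(\cdot\mid n)$ regardless of the signal. Property (a) still holds, and $W'$ still satisfies the recursion for continuation payoffs. The scheme at such a node is zero, which implements $a(n)$. Since $x_t$ is independent of $n_t$ and has mean zero, the perturbation has the stated properties with $c_0=s\max|\xi|$.

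The agent's ex ante payoff and the distribution of actions are unchanged. If the derivative of $u^{-1}$ has Lipschitz constant $\ell$, the expected wage rises by at most $\ell c_0^2\rho^2/2$ in each period. ∎
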